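\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\tx}{\widetilde x}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Neumann Problem at a Rough Boundary Point]
{Differentiability of Solutions to the Neumann Problem at a Rough Boundary Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions, in terms of a dynamical system, for the differentiability of solutions to the co-normal problem at a boundary point with a tangent plane. The domain may lie above an arbitrary graph, and nothing is assumed about its slope. For Lipschitz graphs the system is explicit if the product of the relative height and the slope satisfies the Dini condition; this condition is sharp for $n\geq3$. For arbitrary open sets the situation changes: contact of order greater than two with a plane makes bounded solutions nontangentially differentiable, and contact of order two does not.
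\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $U\subset\RR^n$, $n\geq2$, be open with $0\in\del U$. Write $x=(\tx,x_n)$ and $U_r=U\cap B_r$, where $B_r=\{|x|<r\}$. Let $a(x)$ be a real measurable matrix on $U$, not necessarily symmetric, with $a\xi\cdot\xi\geq\lambda|\xi|^2$ and $|a|\leq\lambda^{-1}$. Denote by $X_r$ the closure in $H^1(U_r)$ of the functions vanishing near $\del B_r$; we extend its elements by zero to $U$. A {\it solution in $U_r$} is a function $u\in H^1(U_r)$ such that
\begin{equation}\label{weak}
\int_U a\nabla u\cdot\nabla\eta\,dx=0\quad\hbox{for all }\eta\in X_r.
\end{equation}
This is the weak form of ${\rm div}(a\nabla u)=0$ with zero co-normal derivative on $\del U$. A {\it solution} means a solution in some $U_r$.

Maz'ya and McOwen \cite{MM2} studied \eqref{weak} when $U$ is given near $0$ by $x_n>h(\tx)$, and both $|a-I|$ and the slope $|\nabla h|$ are bounded by a modulus $\om$ satisfying the {\it square-Dini condition}
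\begin{equation}\label{sqDini}
\int_0\om^2(r)\,\frac{dr}{r}<\infty.
\end{equation}
From $a$ and $h$ they formed an $(n-1)\times(n-1)$ matrix $R(r)$ and the system
\begin{equation}\label{DS}
\frac{d\varphi}{dt}+R(e^{-t})\,\varphi=0,\qquad t>t_0.
\end{equation}
Such a system is {\it uniformly stable} if its fundamental matrix satisfies $|\Phi(t)\Phi(s)^{-1}|\leq C$ for $t\geq s$, and a solution $\varphi$ is {\it asymptotically constant} if it has a finite limit. They proved that uniform stability makes every solution of \eqref{weak} Lipschitz at $0$. If, moreover, every $\varphi$ is asymptotically constant, then every solution is differentiable at $0$.

Our purpose is to remove the hypothesis on the slope and to obtain conditions that are also necessary. Let $\om>0$ be nondecreasing with $\om(0+)=0$, and put
\[
\Pi_r=\{x\in B_r:x_n>r\om(r)\},\qquad L_r=U_r\setminus\Pi_r.
\]
Our hypotheses, for all small $r$, are
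\begin{gather}
\Pi_r\subset U_r\subset\{x_n>-r\om(r)\},\qquad |a-I|\leq\om(r)\ \hbox{ in }\Pi_r,\tag{H1}\\
\int_{L_r\cap B_{r/2}}|\eta-\eta_{\Pi_r}|^2\,dx\leq K\,\om(r)\,r^2\int_{U_r}|\nabla\eta|^2\,dx\quad\hbox{for }\eta\in H^1(U_r),\tag{H2}
\end{gather}
where $\eta_{\Pi_r}$ is the mean value over $\Pi_r$. The geometric part of (H1), and (H2), hold for {\it every} open set $\{x_n>h(\tx)\}$ with
\begin{equation}\label{height}
|h(\tx)|\leq|\tx|\,\om(|\tx|);
\end{equation}
see Lemma \ref{le:graph}. The function $h$ need not even be continuous.

In this generality we measure regularity by
\[
M_r(u)=\Big(r^{-n}\int_{U_r}|\nabla u|^2dx\Big)^{1/2}.
\]
We call $u$ {\it Lipschitz at $0$} if $M_r(u)$ stays bounded as $r\to0$, and {\it differentiable at $0$} with gradient $p$ if $M_r(u-p\cdot x)\to0$. For Lipschitz graphs these notions are equivalent to the classical pointwise ones. In general they imply the classical ones within every cone $x_n>\gamma|x|$, $\gamma>0$ (Appendix \ref{app:pointwise}). We describe the results in three cases.

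\medskip\noindent{\bf I. Rough boundaries.}
Fix a smooth radial function $\kappa\geq0$, compactly supported in $B_{1/4}$, with $\int_{\RR^n_+}\kappa=1$. Define the mean tangential flux $J_r[u]\in\RR^{n-1}$ by
\[
J_r[u]_k=r^{-n}\int_U\kappa(x/r)\,(a\nabla u)_k\,dx,\qquad\hbox{and put}\quad D_r[u]=r\,\del_rJ_r[u].
\]
Let $w^s=(w^s_1,\dots,w^s_{n-1})$ be the row of solutions in $U_{2s}$ with $w^s_\ell-x_\ell\in X_{2s}$. Then $J_r[w^s]$ and $D_r[w^s]$ are square matrices, and we set
\begin{equation}\label{Rrs}
R(r,s)=D_r[w^s]\,J_r[w^s]^{-1}\quad\hbox{for }0<r\leq s.
\end{equation}
Like the capacities in Wiener's test, $R(r,r)$ comes from a boundary value problem on a single scale. Theorem \ref{th:1} in Section 2 states: {\it under {\rm(H1)}, {\rm(H2)} and \eqref{sqDini}, the system \eqref{DS} with $R(r)=R(r,r)$ is uniformly stable if and only if a scale-invariant Lipschitz estimate holds at $0$. In that case all solutions are differentiable at $0$ if and only if every $\varphi$ is asymptotically constant. With $R(r)=R(r,r\log^5(1/r))$, the same is true without \eqref{sqDini}.} Thus the square-Dini condition concerns only the height of the boundary, and a logarithmically larger ball makes it unnecessary. If $\om$ satisfies the Dini condition, then all solutions are differentiable at $0$, however rough the graph may be.

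\medskip\noindent{\bf II. Lipschitz graphs.}
Let $S_+$ be the upper unit hemisphere, and consider the explicit matrix
\begin{equation}\label{R0}
[R_0(r)]_{k\ell}=\frac1{|S_+|}\int_{\{|\theta|=1,\ r\theta\in U\}}\big[(I-n\,\theta\otimes\theta)\,a(r\theta)\big]_{k\ell}\,ds_\theta,\quad k,\ell\leq n-1.
\end{equation}
It involves no derivatives of $h$. Suppose that $|a-I|\leq\om(|x|)$, that \eqref{height} holds, and that $|\nabla h|\leq\sigma(|\tx|)$, where $\sigma\geq\om$ is bounded and nondecreasing. In Section 3 we show that {\it the criteria above hold with $R=R_0$ provided}
\begin{equation}\label{product}
\int_0\om(r)\,\sigma(r)\,\frac{dr}{r}<\infty.
\end{equation}
The hypothesis of \cite{MM2} is the case $\sigma=\om$. In Section 4 we show that {\it for $n\geq3$ and every pair $\om\leq\sigma\leq1$ violating \eqref{product}, there is such a graph for which $a=I$ and $R_0\equiv0$, but some solution is not Lipschitz at $0$.}

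\medskip\noindent{\bf III. Arbitrary open sets.}
One would like to dispense with (H2), but this is impossible. In Section 5 we prove that {\it under {\rm(H1)} alone, bounded solutions are nontangentially differentiable at $0$ if $\int_0\om(r)r^{-2}dr<\infty$, and that this fails for $\om(r)=r$, even for the Laplacian.}

\medskip
The main difficulty is that flattening a rough boundary does not produce a small perturbation of the Laplacian. In the energy norm, $w^r$ differs from $\tx$ by an amount of order $\om^{1/2}$, whose square is as large as $R$ itself. We therefore keep the boundary layer in the definition of $R$. A duality argument of Aubin--Nitsche type shows that the functions $w^r$ on neighboring scales agree to order $\om$, and the resulting error in the dynamical system is quadratic in $\om$.

The reduction to a dynamical system is due to Maz'ya and McOwen \cite{MM1,MM2}; see also \cite{MM3} for growth estimates, and \cite{KM} for the Dirichlet problem. Measuring decay relative to corrected linear functions is an idea of Avellaneda and Lin \cite{AL}. Iteration with a Dini rate of approximation appears in \cite{AS}. Large-scale Lipschitz estimates near rough boundaries were obtained for the Dirichlet problem in \cite{KP,Z}. For the co-normal problem, Dong, Lee and Kim \cite{DLK} proved $C^1$ regularity for coefficients of Dini mean oscillation in $C^{1,\rm Dini}$ domains. Finally, for the Laplacian in simply connected plane domains, our question is closely related to the angular derivative problem, where criteria in terms of extremal length are classical \cite{JO,RW}. Part (iii) of Theorem \ref{th:1} may be viewed as a counterpart of these in all dimensions.

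\section{Comparison with the Laplacian in a Half-space}

Constants $C$ depend on $n,\lambda,K,\kappa$, and constants $C_\tau$ also on $\tau$. We often use the {\it slab inequality}: in a ball, or in the part of it above a nearly central horizontal plane, the $L^2$ norm of $f$ over a horizontal slab of thickness $\de$ is at most $C\de^{1/2}\|f\|_{H^1}$. It follows by extension to $\RR^n$ and integration in $x_n$.

\begin{lemma}\label{le:graph}
If $U$ is given near $0$ by $x_n>h(\tx)$ and \eqref{height} holds, then {\rm(H2)} holds with $K=K(n)$.
\end{lemma}

\noindent{\bf Proof.} Dilate so that $r=1$, and let $\eta_{\Pi_1}=0$. The vertical segment from $x\in L_1\cap B_{1/2}$ up to height $1/2$ lies in $U_1$. Hence, for almost every such $x$,
\[
|\eta(x)|^2\leq C\int_{1/4}^{1/2}|\eta(\tx,s)|^2ds+C\int_{h(\tx)}^{1/2}|\del_n\eta(\tx,s)|^2ds.
\]
Integrate over $L_1\cap B_{1/2}$, which has thickness at most $2\om$, and apply Poincar\'e's inequality in the convex set $\Pi_1$. \hfill$\Box$

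\medskip
Assume (H1) and (H2). To work {\it at radius $r$}, we dilate $B_r$ to $B_1$ and put
\[
\de=2\om(2r),\quad \Pi=B_1\cap\{x_n>\de\},\quad L=U_1\setminus\Pi,\quad T=B_1\cap\{x_n=\de\}.
\]
Only the smallness of $\de$ is used in this section. Let $\|\cdot\|$ denote the norm of $L^2(U_1)$. By (H2) at $r$ and the slab inequality,
\begin{equation}\label{P1}
\|u-u_\Pi\|_{L^2(L\cap B_{1/2})}\leq C\de^{1/2}\|\nabla u\|\quad\hbox{for }u\in H^1(U_1).
\end{equation}
By (H2) at $2r$, with the Poincar\'e and trace inequalities in $\Pi_{2r}$,
\begin{equation}\label{P2}
\de^{-1/2}\|\eta\|_{L^2(L)}+\|\eta\|+\|\eta\|_{L^2(T)}\leq C\|\nabla\eta\|\quad\hbox{for }\eta\in X_1.
\end{equation}
In particular, $w^s$ exists and is unique by the Lax--Milgram lemma.

Below, ``even'' means even in $x_n$. If $z\in H^2(B_1)$ is even, then $\del_nz=0$ on $x_n=0$. Thus both $\|\nabla z\|_{L^2(L)}$ and $\|\del_nz\|_{L^2(T)}$ are at most $C\de^{1/2}\|z\|_{H^2}$. Replacing $a$ by $I$ in $\Pi$ and integrating by parts there, we find
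\begin{equation}\label{Green}
\Big|\int_Ua\nabla z\cdot\nabla\eta\,dx+\int_\Pi\eta\,\Delta z\,dx\Big|\leq C\de^{1/2}\|z\|_{H^2}\|\nabla\eta\|\quad\hbox{for }\eta\in X_1.
\end{equation}
The same holds for the transpose $a^t$.

\begin{lemma}\label{le:approx}
If $u$ is a solution in $U_1$ with $\|\nabla u\|\leq1$, there is an even harmonic function $v$ in $B_{1/3}$ such that
\[
\|v\|_{C^2(B_{1/4})}\leq C,\qquad\|\nabla(u-v)\|_{L^2(U_{1/4})}\leq C\de^{1/2}.
\]
In particular, $\|\nabla u\|_{L^2(L\cap B_{1/4})}\leq C\de^{1/2}$.
\end{lemma}

\noindent{\bf Proof.} Assume $u_\Pi=0$. Let $\chi\in C_0^\infty(B_{1/2})$ be radial and equal to $1$ on $B_{1/3}$. Put $f=-2\nabla u\cdot\nabla\chi-u\Delta\chi$. For $\eta\in X_1$, testing \eqref{weak} with $\chi\eta$ gives
\[
\int_Ua\nabla(\chi u)\cdot\nabla\eta=\int_U\big(u\,a\nabla\chi\cdot\nabla\eta-\eta\,a\nabla u\cdot\nabla\chi\big)=\int_\Pi f\eta+O(\de^{1/2})\|\nabla\eta\|.
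\]
Here we used \eqref{P1} and \eqref{P2} in $L$, and integrated by parts in $\Pi$, noting that $\del_n\chi=O(\de)$ on $T$. Let $v\in H^1_0(B_1)$ have $-\Delta v$ equal to the even extension of $f1_\Pi$. Then $\|v\|_{H^2}\leq C$, and $v$ is even and harmonic in $B_{1/3}$. Subtract \eqref{Green} with $z=v$, and take $\eta=\chi u-v$. This gives $\|\nabla(\chi u-v)\|\leq C\de^{1/2}$. \hfill$\Box$

\medskip
From now on let $\e(r)=2\om(4r)$. This dominates $\de$ both at radius $r$ and at radius $2r$.

\begin{lemma}\label{le:flux}
If $u$ is a solution in $U_r$ and $0<\tau\leq1/4$, then
\begin{gather}
|J_r[u]|\leq CM_r(u),\qquad|D_r[u]|\leq C\e(r)M_r(u),\label{JD}\\
M_{\tau r}(u-\tx\cdot J_r[u])\leq C\big(\tau+\tau^{-n/2}\e(r)^{1/2}\big)M_r(u).\label{excess}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Work at radius $r$, with $\|\nabla u\|=1$. The first estimate is clear. For $k\leq n-1$, put
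\begin{equation}\label{Y}
Y^k=-(n\kappa+x\cdot\nabla\kappa)\,e_k+\nabla(x_k\kappa).
\end{equation}
Since $\kappa$ is radial, direct calculation gives ${\rm div}\,Y^k=0$ and $Y^k_n=x_k\del_n\kappa=O(|x_n|)$. By \eqref{weak} with $\eta=x_k\kappa$,
\begin{equation}\label{DY}
D_1[u]_k=\int_Ua\nabla u\cdot Y^k\,dx.
\end{equation}
The integral over $L$ is $O(\de^{1/2}\de^{1/2})$ by Lemma \ref{le:approx}. The integral over $\Pi$ equals $-\int_TuY_n^k+O(\de)$, which is $O(\de)$ after we normalize $u_\Pi=0$. This proves \eqref{JD}.

Lemma \ref{le:approx} and the mean value property give $J_1[u]_k=\del_kv(0)+O(\de^{1/2})$. Since $\del_nv(0)=0$, \eqref{excess} follows from the $C^2$ bound for $v$. \hfill$\Box$

\begin{lemma}\label{le:corr}
For small $r$ and $\tau r\leq s\leq r$,
\[
M_{2r}(w^r-\tx)\leq C\e(r)^{1/2},\quad|J_r[w^r]-I|\leq C\e(r),\quad M_s(w^r-w^s)\leq C_\tau\e(r).
\]
\end{lemma}

\noindent{\bf Proof.} Work at radius $2r$, and let $\zeta=w^r_\ell-x_\ell\in X_1$. Then \eqref{Green} with $z=x_\ell$ and $\eta=\zeta$ gives $\|\nabla\zeta\|\leq C\de^{1/2}$. We claim that
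\begin{equation}\label{dual}
\|\zeta\|\leq C\de.
\end{equation}
The norm over $L$ satisfies this bound by \eqref{P2}. Let $z\in H_0^1(B_1)$ have $-\Delta z$ equal to the even extension of $\zeta1_\Pi$, so that $\|z\|_{H^2}\leq C\|\zeta\|_{L^2(\Pi)}$. By \eqref{Green} for $a^t$, and the equation for $w^r_\ell$,
\[
\int_\Pi\zeta^2=\int_Ua\nabla\zeta\cdot\nabla z+O(\de)\|z\|_{H^2}=-\int_Uae_\ell\cdot\nabla z+O(\de)\|z\|_{H^2}.
\]
The last integral is also $O(\de)\|z\|_{H^2}$, because $\int_\Pi\del_\ell z=0$ and $\int_L|\nabla z|\leq C\de\|z\|_{H^2}$. This proves \eqref{dual}.

The contribution of $x_\ell$ to $J_r[w^r_\ell]$ is $e_\ell+O(\de)$. That of $\zeta$ is $O(\de)$: use the Cauchy--Schwarz inequality in $L$, and a tangential integration by parts with \eqref{dual} in $\Pi$. Finally, $w^r-w^s$ is a row of solutions in $U_{2s}$. The last estimate follows from Caccioppoli's inequality and \eqref{dual} at the radii $2r$ and $2s$. \hfill$\Box$

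\section{The Dynamical System for a Rough Boundary}

We continue to assume (H1) and (H2). In the two propositions, $r_0$ is chosen so that $\e(r_0)$ is below a constant depending only on $n,\lambda,K,\kappa$.

\begin{proposition}\label{pr:1}
For $0<r\leq s\leq r_0$ the matrix $J_r[w^s]$ is invertible, and
\begin{equation}\label{nondeg}
M_r(w^sc)\leq C\,|J_r[w^s]c|\quad\hbox{for }c\in\RR^{n-1},\qquad|R(r,s)|\leq C\e(r).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $u=w^sc$ with $c\neq0$. By Lemma \ref{le:corr}, there is $C_1\geq4|B_1|^{1/2}$ such that
\begin{equation}\label{ind}
M_r(u)\leq C_1|J_r[u]|\neq0
\end{equation}
holds for $r=s$. Choose $\tau$, and then $r_0$, so small that the factor of $M_r(u)$ in \eqref{excess} is at most $1/4$. If \eqref{ind} holds at $r$, then \eqref{JD} gives
\[
|J_\rho[u]-J_r[u]|\leq C_\tau C_1\e(r)|J_r[u]|\leq\tfrac12|J_r[u]|\quad\hbox{for }\tau r\leq\rho\leq r,
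\]
once $r_0$ is small. Also $M_{\tau r}(u)\leq\frac12C_1|J_r[u]|$ by \eqref{excess}. Hence \eqref{ind} holds at $\tau r$, and at the intermediate radii with a larger constant. Induction proves invertibility and the first estimate. The second then follows from \eqref{JD}. \hfill$\Box$

\medskip
Since $X_s$ is the closure of $\bigcup_{s'<s}X_{s'}$, the function $w^s-\tx$ is left-continuous in $s$ with values in $H^1(U)$. So $R(r,s)$ is Borel measurable. By \eqref{Rrs}, \eqref{nondeg} and Gronwall's inequality, we may also assume that
\begin{equation}\label{slow}
|J_\rho[w^s]\,J_r[w^s]^{-1}|\leq\max(\rho/r,r/\rho)^{1/8}\quad\hbox{for }\rho,r\leq s\leq r_0.
\end{equation}

Now put
\[
Z=w^{r_0},\quad\Psi(r)=J_r[Z],\quad R_*(r)=R(r,r_0),\quad P_ru=u-Z\,\Psi(r)^{-1}J_r[u].
\]
Then $\Psi(e^{-t})$ is a fundamental matrix for \eqref{DS} with $R=R_*$. Moreover, $J_r[P_ru]=0$, $P_\rho P_r=P_\rho$, and $M_r(P_ru)\leq CM_r(u)$. We have $D_r[u]-R_*(r)J_r[u]=D_r[P_ru]$, so by \eqref{JD}
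\begin{equation}\label{ODEerr}
|D_r[u]-R_*(r)J_r[u]|\leq C\e(r)\,M_r(P_ru).
\end{equation}

\begin{proposition}\label{pr:2}
If $u$ is a solution in $U_r$ and $\rho\leq r\leq r_0$, then
\begin{equation}\label{decay}
M_\rho(P_\rho u)\leq C(\rho/r)^{1/2}M_r(u).
\end{equation}
For $r\leq s\leq r_0$ we have
\begin{equation}\label{window}
|R(r,s)-R_*(r)|\leq C(r/s)^{1/4}.
\end{equation}
If $\om$ satisfies \eqref{sqDini}, then $\int_0^{r_0}|R(r,r)-R_*(r)|\,dr/r<\infty$.
\end{proposition}

\noindent{\bf Proof.} Apply \eqref{excess} to $P_ru$. Choosing a new $\tau$, and then $r_0$, small enough, we obtain
\begin{equation}\label{contract}
M_{\tau r}(P_{\tau r}u)\leq CM_{\tau r}(P_ru)\leq\tau^{1/2}M_r(P_ru).
\end{equation}
Iteration gives \eqref{decay}. To obtain \eqref{window}, use \eqref{ODEerr} and \eqref{decay} with $u=w^s$, and note that $|J_r[w^s]^{-1}|\leq C(s/r)^{1/8}$ by \eqref{slow}.

Next let $E(r)=M_r(P_rw^r)$, so that $E\leq C$. By \eqref{contract} and the last estimate of Lemma \ref{le:corr},
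\[
E(\tau r)\leq M_{\tau r}(P_{\tau r}w^r)+CM_{\tau r}(w^r-w^{\tau r})\leq\tau^{1/2}E(r)+C\e(r).
\]
Therefore
\[
E(r)\leq C(r/r_0)^{1/2}+C\sum_{i\geq1,\ \tau^{-i}r\leq r_0}\tau^{i/2}\e(\tau^{-i}r).
\]
Under \eqref{sqDini}, the right side belongs to $L^2(dr/r)$ by Minkowski's inequality. By \eqref{ODEerr} with $u=w^r$, we have $|R(r,r)-R_*(r)|\leq C\e(r)E(r)$, which is then integrable with respect to $dr/r$. \hfill$\Box$

\begin{theorem}\label{th:1}
Assume {\rm(H1)} and {\rm(H2)}. In the system \eqref{DS} let either
\begin{itemize}
\item[(A)] $R(r)=R(r,r)$, where $\om$ satisfies \eqref{sqDini}; or
\item[(B)] $R(r)=R(r,r\log^5(1/r))$, with no further condition on $\om$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] The system is uniformly stable if and only if there are $C',r_1>0$ such that $M_\rho(u)\leq C'M_r(u)$ whenever $\rho\leq r\leq r_1$ and $u$ is a solution in $U_r$. In that case every solution is Lipschitz at $0$.
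\item[(ii)] Suppose the system is uniformly stable. Then every solution $u$ is differentiable at $0$ if and only if every solution $\varphi$ of \eqref{DS} is asymptotically constant. In that case $\nabla u(0)=(\lim_{r\to0}J_r[u],0)$.
\item[(iii)] The fundamental matrix of \eqref{DS} has an invertible limit if and only if every solution is differentiable at $0$ and every vector in $\RR^{n-1}\times\{0\}$ occurs as $\nabla u(0)$.
\end{itemize}
If instead $R(r)=R(r,\sqrt r)$, with no further condition on $\om$, then also:
\begin{itemize}
\item[(iv)] Every solution is Lipschitz (respectively, differentiable) at $0$ if and only if every $\varphi$ is bounded (respectively, asymptotically constant).
\end{itemize}
For $n=2$, {\rm(iv)} holds in cases {\rm(A)} and {\rm(B)} as well.
\end{theorem}

\noindent{\bf Proof.} In cases (A) and (B), Proposition \ref{pr:2} shows that $R-R_*$ is integrable in $t=-\log r$. For $R(r,\sqrt r)$, it shows that $R-R_*=O(e^{-t/8})$. By Lemma \ref{le:ODE} in Appendix \ref{app:ODE}, it therefore suffices to prove (i)--(iv) for $R=R_*$.

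Let $u$ be a solution in $U_r$ with $r\leq r_0$. By \eqref{nondeg} and \eqref{decay},
\begin{equation}\label{MJ}
M_\rho(u)\leq C|J_\rho[u]|+C(\rho/r)^{1/2}M_r(u).
\end{equation}
Variation of constants gives
\begin{equation}\label{voc}
J_\rho[u]=\Psi(\rho)\Psi(r)^{-1}J_r[u]-\int_\rho^r\Psi(\rho)\Psi(s)^{-1}D_s[P_su]\,\frac{ds}{s},
\end{equation}
where $|D_s[P_su]|\leq C(s/r)^{1/2}M_r(u)$. Uniform stability thus implies the estimate in (i). Conversely, that estimate applied to $Zc$ gives $|\Psi(\rho)c|\leq CC'|\Psi(r)c|$, which is uniform stability.

By \eqref{slow}, the integral of $\Psi(s)^{-1}D_s[P_su]\,ds/s$ converges at $0$. Estimating its tail with \eqref{slow}, we see from \eqref{voc} that there is $c\in\RR^{n-1}$ with
\begin{equation}\label{asym}
J_\rho[u]=\Psi(\rho)c+O(\rho^{1/2}).
\end{equation}
Every $c$ occurs, since we may take $u=Zc$. By \eqref{JD} and \eqref{MJ}, $u$ is Lipschitz at $0$ exactly when $J_\rho[u]$ is bounded. If $u$ is differentiable with gradient $p$, then $J_\rho[u]\to\widetilde p$ by (H1). Conversely, suppose $J_\rho[u]\to\widetilde p$. Then $M_\rho(u)$ is bounded. Letting $r\to0$ and then $\tau\to0$ in \eqref{excess}, we get $M_\rho(u-\widetilde p\cdot\tx)\to0$. With \eqref{asym}, these facts prove (ii), (iii) and (iv). \hfill$\Box$

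\medskip
Since $|R(r,r)|\leq C\e(r)$, part (iii) and Lemma \ref{le:ODE} give the following.

\begin{corollary}\label{co:Dini}
Assume {\rm(H1)}, {\rm(H2)} and $\int_0\om(r)\,dr/r<\infty$. Then every solution is differentiable at $0$, and every tangential vector occurs as a gradient. This applies to any open set $\{x_n>h(\tx)\}$ satisfying \eqref{height}, with coefficients as in {\rm(H1)}.
\end{corollary}

\section{An Explicit Matrix}

To decide when the boundary layer may be ignored, we introduce
\[
m(r)=\sup\Big\{r^{-n}\sum_{\ell=1}^{n-1}\Big(\int_U\del_\ell\eta\,dx\Big)^2:\ \eta\in X_r,\ \int_U|\nabla\eta|^2dx\leq1\Big\}.
\]
This quantity depends only on $U$ and vanishes for a half-space. It is a local analogue of the classical virtual mass.

\begin{theorem}\label{th:2}
Assume {\rm(H1)}, {\rm(H2)}, \eqref{sqDini}, and $|a-I|\leq\om(r)$ throughout $U_r$. If $\int_0m(r)\,dr/r<\infty$, then {\rm(i)--(iii)} of Theorem \ref{th:1} hold for the matrix $R_0$ in \eqref{R0}.
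\end{theorem}

\noindent{\bf Proof.} Work at radius $2r$, write $m=m(2r)$, and let $\zeta=w^r_\ell-x_\ell$. From $\int a\nabla\zeta\cdot\nabla\zeta=-\int ae_\ell\cdot\nabla\zeta$ we get $\|\nabla\zeta\|\leq C(m^{1/2}+\de)$. Let $Y=Y^k(2x)$. Since ${\rm div}\,Y=0$,
\[
\int_U\nabla\zeta\cdot Y=\sum_{j<n}\int_U\del_j(\zeta Y_j)+\int_U\del_n(\zeta Y_n).
\]
The sum is $O(m^{1/2})\|\nabla\zeta\|$, because $\zeta Y_j\in X_1$. The last integral is $O(\de)\|\nabla\zeta\|$: integrate in $x_n$ over $\Pi$, and use \eqref{P2} together with $Y_n=O(\de)$ on $L\cup T$. Thus $\int_Ua\nabla\zeta\cdot Y=O(m+\de^2)$. By \eqref{DY} and Lemma \ref{le:corr}, in the original variables,
\[
R(r,r)=R_1(r)+O\big(m(2r)+\e(r)^2\big),\qquad[R_1(r)]_{k\ell}=r^{-n}\int_Uae_\ell\cdot Y^k(x/r)\,dx.
\]

It remains to compare $R_1$ with $R_0$. Let $F_1(r)$ and $F_2(r)$ be the upper left $(n-1)\times(n-1)$ blocks of
\[
\frac1{|S_+|}\int_{r\theta\in U}a\,ds_\theta-I\qquad\hbox{and}\qquad\frac1{|S_+|}\int_{r\theta\in U}(\theta\otimes\theta)a\,ds_\theta-\frac In.
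\]
Then $|F_i|\leq C\e$ and $R_0=F_1-nF_2$. Regard $\kappa$ as a function of $s=|x|$, and put
\[
k_1=-|S_+|s^n\big((n-1)\kappa+s\kappa'\big),\quad k_2=|S_+|s^{n+1}\kappa',\quad K_i(s)=\int_0^sk_i(s')\,\frac{ds'}{s'}.
\]
The normalization of $\kappa$ gives $K_1(1)=1$ and $K_2(1)=-n$. Using \eqref{Y} and polar coordinates, we find
\[
R_1(r)=\sum_i\int_0^1k_i(s)F_i(rs)\frac{ds}s=R_0(r)-rQ'(r),\quad Q(r)=\sum_i\int_0^rK_i(\rho/r)F_i(\rho)\frac{d\rho}\rho.
\]
Here $|Q|\leq C\e$. So $R(r,r)-R_0(r)$ is $dQ/dt$ plus an integrable function of $t$, and Lemma \ref{le:ODE}(a) applies. \hfill$\Box$

\begin{corollary}\label{co:Lip}
Let $U$ be given near $0$ by $x_n>h(\tx)$, where $h$ is Lipschitz and satisfies \eqref{height}. Let $|a-I|\leq\om(|x|)$, and assume \eqref{sqDini}. Then {\rm(i)--(iii)} of Theorem \ref{th:1} hold for $R_0$ under either of the following conditions:
\begin{itemize}
\item[(a)] $|\nabla h|\leq\sigma(|\tx|)$, where $\sigma$ is nondecreasing and satisfies \eqref{product};
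\item[(b)] for some $r_1>0$,
\[
\iint_{|\tx|,|\widetilde y|<r_1}\frac{|h(\tx)-h(\widetilde y)|^2}{|\tx-\widetilde y|^n\,(|\tx|+|\widetilde y|)^n}\,d\tx\,d\widetilde y<\infty.
\]
\end{itemize}
\end{corollary}

\noindent{\bf Proof.} Work at radius $r$. Let $\chi(\tx)$ be a cutoff function equal to $1$ for $|\tx|<1$ and supported in $|\tx|<2$. For $\eta\in X_1$,
\[
\int_U\del_\ell\eta\,dx=\int\eta(\tx,h(\tx))\,\del_\ell(\chi h)\,d\tx.
\]
The trace theorem gives $m(r)\leq C[\chi h]_{H^{1/2}}^2$, where $C$ now depends on the Lipschitz constant. In case (a), use
\[
[\chi h]^2_{H^{1/2}}\leq C\|\chi h\|_{L^2}\|\nabla(\chi h)\|_{L^2}\leq C\de\,(\de+\sigma(2r)).
\]
In case (b), undo the dilation to get $m(r)\leq C\de^2+Cr^{-n}[h]^2_{H^{1/2}(|\tx|<2r)}$, and integrate with respect to $dr/r$. \hfill$\Box$

\begin{remark}\label{rk:1}
{\rm Under the hypotheses of \cite{MM2}, one may first flatten the boundary and then apply Theorem \ref{th:2} with $m=0$. This recovers Theorems 1 and 2 of that paper and adds converses. The matrix is printed there with its factors in the order $a(I-n\theta\otimes\theta)$. For symmetric $a$ this is the transpose of ours, so the system there should be read as one for row vectors. The distinction does not affect the case $n=2$, or the eigenvalue criteria of \cite{MM2}.}
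\end{remark}

\section{Examples}

First let $a=I$, and let $h=h(|\tx|)$ be radial and satisfy the hypotheses of Corollary \ref{co:Lip}. The sections of $U$ are spherical caps, and
\[
R_0(r)=c_n\,\frac{h(r)}r\,I+O(\om(r)^2)\quad\hbox{with }c_n>0.
\]
Hence all solutions are differentiable at $0$, with arbitrary tangential gradient, exactly when the improper integral $\int_0h(r)r^{-2}dr$ converges. This is so for $h(r)=r\,t^{-1}\sin(t^{7/4})$, where $t=-\log r$. Here the relative height $t^{-1}$ is not Dini, and the slope, of order $t^{-1/4}$, is not square-Dini.

Next we show that \eqref{product} cannot be weakened.

\begin{theorem}\label{th:3}
Let $n\geq3$. Let $0<\om\leq\sigma\leq1$ be nondecreasing, with $\om(0+)=0$ and $\int_0\om\sigma\,dr/r=\infty$. Then there is a Lipschitz function $h$ satisfying \eqref{height} and $|\nabla h|\leq\sigma(|\tx|)$, with the following property. For the Laplacian in $\{x_n>h(\tx)\}$ we have $R_0=0$ almost everywhere, but some solution is not Lipschitz at $0$.
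\end{theorem}

\noindent{\bf Proof.} Let $(\rho,\phi)$ be polar coordinates in the $(x_1,x_2)$-plane. Our $h$ will depend only on these two variables, so it suffices to construct the solution for $n=3$.

{\it Step 1: corrugated cones.} Consider the cone $\{x_3>\rho\tan(b\cos N\phi)\}$, where $N\geq N_0$ is a multiple of $4$, $b>0$ is small, and $bN\leq1$. By Lemma \ref{le:eig} in Appendix \ref{app:eig}, it carries a nonconstant solution $v$ that is homogeneous of degree $\beta$, with
\[
0<\beta\leq1-cb^2N.
\]
Normalize $M_1(v)=1$. Then $M_r(v)=r^{\beta-1}$, $J_r[v]=r^{\beta-1}J_1[v]$, and $D_r[v]=(\beta-1)J_r[v]$. Lemma \ref{le:flux} applies to the cone, with $\e=4b$. For a fixed small $\tau$ and small $b$, it gives $1\leq M_\tau(v)\leq C|J_1[v]|+\frac12$. Thus $|J_1[v]|\geq c$, and then \eqref{JD} gives $1-\beta\leq Cb$. In particular $\beta\geq1/2$.

{\it Step 2: the domain.} Let $I_j=[2^j,2^{j+1}]$, and let $\om_j,\sigma_j$ be the values of $\om,\sigma$ at $\exp(-2^{j+1})$. By monotonicity, $\sum2^j\om_j\sigma_j=\infty$. Put $b_j=c_1\om_j$, and let $N_j$ be the least multiple of $4$ with $N_j\geq N_0\sigma_j/\om_j$. Let $0\leq\chi_j\leq1$ be smooth with $|\chi_j'|\leq2$, equal to $0$ within distance $2$ of the ends of $I_j$, and equal to $1$ at distance at least $3$ from them. For large $j$ define
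\[
h=\rho\tan\big(b_j\,\chi_j(-\log\rho)\cos N_j\phi\big)\quad\hbox{when }-\log\rho\in I_j,
\]
and put $h=0$ elsewhere. If $c_1$ is small, then $b_jN_j\leq1$ and $h$ obeys the required bounds.

To see that $R_0=0$ in any dimension, let $\psi$ be bounded, radial and compactly supported. Since the corresponding integral over $\RR^n_+$ vanishes,
\[
\int_U\psi\,[I-n\theta\otimes\theta]_{k\ell}\,dx=-\int d\tx\int_0^{h(\tx)}\psi\,[I-n\theta\otimes\theta]_{k\ell}\,dx_n.
\]
As a function of $\phi$, the inner integral is a sum of odd functions of $h$ multiplied by trigonometric polynomials of degree at most $2$. An odd function of $h$ contains only frequencies that are odd multiples of $N_j$. So the integral in $\phi$ vanishes.

{\it Step 3: the matrix $R_*$.} Let $n=3$. The domain is invariant under the symmetries of a square in the $(x_1,x_2)$-plane, so $\Psi$ and $R_*$ are scalar multiples of $I$. Use the modulus $\sup_{|\tx|\leq r}|h|/|\tx|$ in (H1). Then $|R_*|\leq Cb_j$ for $t\in I_j$.

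In the shell $r_j'<|x|<r_j$, where $r_j'=e^{4-2^{j+1}}$ and $r_j=e^{-3-2^j}$, the domain coincides with the cone of Step 1 for $b_j,N_j$. Let $v$ and $\beta=\beta_j$ belong to that cone. Let $\chi$ be a radial cutoff function equal to $0$ in $B_{r_j'}$ and to $1$ outside $B_{2r_j'}$. For $\eta\in X_{r_j}$,
\[
\int_U\nabla(\chi v)\cdot\nabla\eta=\int_U\big(v\nabla\chi\cdot\nabla\eta-\eta\nabla v\cdot\nabla\chi\big).
\]
Since $\int\nabla v\cdot\nabla\chi=0$, we may subtract a constant from $\eta$ on the right. Poincar\'e's inequality in $U_{2r_j'}\setminus B_{r'_j}$, whose Lipschitz character is uniform, then bounds the right side by $C(r_j')^{\beta+1/2}\|\nabla\eta\|_{L^2}$. Hence there is a solution $u=\chi v+\xi$ in $U_{r_j}$, with $\xi\in X_{r_j}$ and $\|\nabla\xi\|_{L^2}\leq C(r_j')^{\beta+1/2}$.

For $r_j'\leq r\leq r_j$, the vectors $J_r[u]$ and $D_r[u]$ differ from $J_r[v]$ and $D_r[v]$, computed in the cone, by $O(r^{\beta-1}r_j'/r)$. Also $M_{r_j}(u)\leq Cr^{\beta-1}$. So \eqref{ODEerr}, \eqref{decay} and $|J_1[v]|\geq c$ yield
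\[
|R_*(r)-(\beta_j-1)|\leq C\big((r/r_j)^{1/2}+r_j'/r\big).
\]
The left side is also at most $Cb_j$ throughout $I_j$. Taking the geometric mean of the two bounds and integrating, we obtain
\[
-\int_{I_j}R_*(e^{-t})\,dt\geq c\,2^jb_j^2N_j-Cb_j^{1/2}.
\]
The first terms on the right have a divergent sum. The second terms are summable over the $j$ with $b_j\leq2^{-j/4}$. For the other $j$ we have $2^jb_j^2N_j\geq2^{j/2}$, so the second term is eventually less than half the first. Consequently $\Psi$ is unbounded, and $Z_1$ is not Lipschitz at $0$. \hfill$\Box$

\medskip
The matrix that \cite{MM2} associates with the Laplacian is a multiple of the mean of $\del_\ell h\,\theta_n\theta_k$ over $S_+$. It too vanishes for these graphs, by the same count of frequencies. Taking $\sigma=\om$, we see that \eqref{sqDini} is optimal for Theorem 2 of \cite{MM2} when $n\geq3$. Taking $\sigma=1$, we see that the Dini condition in Corollary \ref{co:Dini} is optimal, and that $R_0$ cannot replace $R(r,r)$ in Theorem \ref{th:1}. We make no claim about the sharpness of \eqref{product} when $n=2$.

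\section{Arbitrary Open Sets}

Without (H2), thin channels may carry flux from far away to points near the origin.

\begin{theorem}\label{th:4}
{\rm(a)} Assume {\rm(H1)} and $\int_0\om(r)r^{-2}dr<\infty$. For every bounded solution $u$ there are $u_0\in\RR$ and $p\in\RR^{n-1}$ such that $u=u_0+p\cdot\tx+o(|x|)$ in each cone $x_n>\gamma|x|$, $\gamma>0$.

{\rm(b)} For every $n\geq2$ there is a domain satisfying {\rm(H1)} with $a=I$ and $\om(r)=r$, which has a bounded solution whose gradient is unbounded on the positive $x_n$-axis near $0$.
\end{theorem}

\noindent{\bf Proof of (a).} Assume $|u|\leq1$. Put $u_r(x)=u(rx)/r$ and, in this proof, $\de=\om(r)$ and $\Pi=r^{-1}\Pi_r$. Let $A_r=c(r)+p(r)\cdot\tx$ be the best approximation of this form to $u_r$ in $L^2(\Pi)$, and let $E(r)$ be the $L^2(\Pi)$ error. Note that $c(r)$ is the mean of $u_r$ over $\Pi$. Caccioppoli's inequality and $|u_r|\leq1/r$ give, in the dilated domain,
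\[
\|u_r-c(r)\|_{H^1(U_{3/4})}\leq C\Lambda,\qquad\hbox{where }\Lambda=E(r)+|p(r)|+\de^{1/2}/r.
\]
Test the equation with an even $z\in H_0^2(B_{1/2})$. As in the proof of \eqref{Green},
\[
\Big|\int_\Pi(u_r-c(r))\,\Delta z\,dx\Big|\leq C\de^{1/2}\Lambda\|z\|_{H^2}.
\]
The orthogonal complement of $\Delta H_0^2(B_{1/2})$ in $L^2(B_{1/2})$ consists of the harmonic functions. So the even extension of $(u_r-c(r))1_\Pi$ is within $C\de^{1/2}\Lambda$, in $L^2(B_{1/2})$, of an even harmonic function $v$. It follows that
\[
\|v-p(r)\cdot\tx\|_{L^2(B_{1/2})}\leq C(E(r)+\de^{1/2}\Lambda).
\]
On the part of $r^{-1}\Pi_{\tau r}$ below $x_n=\de$, the slab inequality bounds the $L^2$ norm of $u_r-c(r)-v$ by $C_\tau\de^{1/2}\Lambda$. The first-order Taylor polynomial of $v$ at $0$ depends only on $\tx$. Comparing with it, we get
\begin{gather*}
E(\tau r)\leq C\tau E(r)+C_\tau\de^{1/2}\Lambda,\\
|p(\tau r)-p(r)|+|\tau c(\tau r)-c(r)|\leq C_\tau(E(r)+\de^{1/2}\Lambda).
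\end{gather*}

Fix $\tau$ with $C\tau\leq1/4$. Let $r_j=\tau^jr_*$ with $r_*$ small, and use the index $j$ for quantities at $r_j$. By hypothesis $\sum\de_j/r_j<\infty$, and hence $\sum\de_j^{1/2}$ is as small as we please. We have
\[
E_{j+1}\leq\tfrac12E_j+C\de_j^{1/2}|p_j|+C\de_j/r_j.
\]
Summing this, and the inequality for $|p_{j+1}-p_j|$, shows first that $p_j$ is bounded, and then that $\sum E_j<\infty$ and $p_j\to p$. Also $r_jc_j=u_0+o(r_j)$ for some $u_0$. Thus $(u(r_jx)-u_0)/r_j\to p\cdot\tx$ in $L^2$ on compact subsets of the open upper half-ball. By the interior H\"older estimate the convergence is locally uniform, which proves (a).

\medskip\noindent{\bf Proof of (b).} It suffices to treat $n=2$, since we may take the product with $\RR^{n-2}$. Use the complex variable $z$, let $r_k=2^{-k}$ and $b_k=r_k/k$ for $k\geq2$, and put
\[
U=\{{\rm Im}\,z>0\}\setminus\bigcup_k\Gamma_k,\qquad\Gamma_k=\{\rho e^{ir_k}:\rho\geq r_k\}.
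\]
On $\Gamma_k$ we have ${\rm Im}\,z\leq|z|^2$, so (H1) holds with $\om(r)=r$. The domain $U_1$ is simply connected.

Let $g$ be continuous and piecewise linear on $[0,\pi]$, with $g(0)=g(\pi)=0$ and nodes $g(r_k)=b_k$. Then $|g'|\leq2/k$ on $(r_{k+1},r_k)$. The function $\psi_0=\min\{|z|,g(\arg z)\}$ is continuous, and it has finite energy because $\int g'^2\log(1/g)\,d\phi<\infty$. Let $\psi$ be harmonic in $U_1$ with boundary values $\psi_0$. It has finite energy, is continuous up to the boundary, equals $b_k$ on $\Gamma_k$, and vanishes on the real axis. Comparison with ${\rm Re}\,(z/i)^{1/2}$ gives $0\leq\psi\leq C|z|^{1/2}$. Let $u$ be a harmonic conjugate of $\psi$.

{\it The function $u$ satisfies \eqref{weak}.} Choose Lipschitz functions $F_m$ with $0\leq F_m'\leq1$, such that $F_m'=0$ near the compact set $\{0,b_2,b_3,\dots\}$ and $F_m'\to1$ off this set. The fields $F_m'(\psi)\nabla u$ are rotated gradients, so they are divergence free. They vanish near $\del U\cap B_1$ and converge to $\nabla u$ in $L^2$. Hence \eqref{weak} holds for $r=1$.

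{\it The function $u$ is bounded in $U_{1/2}$.} In the variable $\log z$, the channel $\{r_k<|z|<1,\ r_{k+1}<\arg z<r_k\}$ is a rectangle of length $k\log2$ and width $r_k/2$. There $\psi-g(\arg z)$ is bounded, harmonic, and zero on the long sides. Its gradient is therefore $O(r_k^{-1}e^{-cd/r_k})$ at distance $d\geq r_k$ from the ends. Since $|g'|\leq2/k$, the oscillation of $u$ over this part of the rectangle is bounded independently of $k$.

A point on the midline with $d=r_k$, near the inner end, can be joined to $ir_k$ by a curve in $\{|z|\leq2r_k\}$ with $\int|dz|/{\rm dist}(z,\del U)\leq Ck$; the curve approaches the opening of the channel obliquely. Continue along the imaginary axis to $i/2$, and use $|\nabla u|\leq C|z|^{1/2}/{\rm dist}(z,\del U)$. This bounds $u$ at that point independently of $k$. So $|u|<C_2$ on $U\cap\{1/2<|z|<3/4\}$ for some $C_2$; in the sector outside the channels this follows by reflection. Testing \eqref{weak} with $\min\{1,(\pm u-C_2)_+\}1_{B_{1/2}}$ gives $|u|\leq C_2$ in $U_{1/2}$. In particular, $u$ is a bounded solution there.

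{\it The gradient is unbounded.} Let $H_k$ be the harmonic measure of $\Gamma_k$ in $U_1$. The sector $\{r_k<|z|<2r_k,\ r_k<\arg z<\pi\}$ lies in $U_1$ and has one side on $\Gamma_k$, so $H_k(3ir_k/2)\geq c$. The disc $|z-ir_k|<r_k$ also lies in $U_1$. Harnack's inequality in this disc gives $H_k(i\rho)\geq c\rho/r_k$ for $0<\rho\leq r_k$. Therefore
\[
\frac{\psi(i\rho)}\rho\geq\sum_k\frac{b_kH_k(i\rho)}{\rho}\geq c\sum_{r_k\geq\rho}\frac1k\longrightarrow\infty\quad\hbox{as }\rho\to0.
\]
Since $\psi(0)=0$ and $|\nabla u|=|\nabla\psi|$, the proof is complete. \hfill$\Box$

\appendix
\section{Mean and pointwise regularity}\label{app:pointwise}

Let $U$ lie above a Lipschitz graph and satisfy (H1). The H\"older estimate for the co-normal problem \cite{S}, after dilation, bounds the functions $u_r(x)=(u(rx)-u(0))/r$ in $C^\alpha$ on $r^{-1}U_{r/2}$ by $CM_r(u)$. So boundedness of $M_r(u)$ implies $|u(x)-u(0)|\leq C|x|$. The converse is Caccioppoli's inequality.

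If $M_r(u-p\cdot x)\to0$, then Poincar\'e's inequality and equicontinuity show that $u_r-p\cdot x\to0$ uniformly, which is classical differentiability. Conversely, suppose $u$ is classically differentiable at $0$ with gradient $p$. Then $M_r(u)$ is bounded. The harmonic functions $v$ that Lemma \ref{le:approx} associates with $u_r$ form a normal family, and every limit has gradient $p$. Hence $M_{r/4}(u-p\cdot x)\to0$.

For general $U$ satisfying (H1), boundedness of $M_r(u)$ implies that the means $u_{\Pi_r}$ converge at the rate $O(r)$; call the limit $u(0)$. If $M_r(u-p\cdot x)\to0$, the means of $u-p\cdot x$ converge at the rate $o(r)$. The interior H\"older estimate then gives the pointwise conclusions in cones.

\section{Perturbations of dynamical systems}\label{app:ODE}

The following facts are standard; cf.\ \cite{C}.

\begin{lemma}\label{le:ODE}
Let $A_1,A_2$ be measurable matrix functions tending to $0$ as $t\to\infty$, and let $\Phi_i$ be a fundamental matrix for $\varphi'+A_i\varphi=0$.

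{\rm(a)} Suppose $A_1-A_2=Q'+F$, where $Q$ is locally Lipschitz and tends to $0$, and $F$ and $|Q|(|A_1|+|A_2|)$ are integrable. Then each of the following properties holds for both systems or for neither: uniform stability; uniform stability together with convergence of $\Phi_i$; convergence of $\Phi_i$ to an invertible matrix.

{\rm(b)} Suppose $A_1-A_2=O(e^{-\gamma t})$ with $\gamma>0$, or that the systems are scalar and $A_1-A_2$ is integrable. Then $\Phi_1$ is bounded (convergent) if and only if $\Phi_2$ is.
\end{lemma}

\noindent{\bf Proof.} (a) The substitution $\varphi=(I-Q)\psi$ replaces $A_1$ by $(I-Q)^{-1}(A_2+F-A_1Q)$, which differs from $A_2$ by an integrable function. So we may assume $Q=0$. With $\Phi_i(t,s)=\Phi_i(t)\Phi_i(s)^{-1}$, we have
\[
\Phi_2(t,s)=\Phi_1(t,s)+\int_s^t\Phi_1(t,s')F(s')\Phi_2(s',s)\,ds'.
\]
Gronwall's inequality transfers uniform stability, and dominated convergence then transfers convergence. An invertible limit implies uniform stability, and Liouville's formula for the determinant transfers invertibility of the limit.

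(b) The scalar case is immediate. In the other case, $|\Phi_2^{\pm1}|\leq e^{o(t)}$. So $G=\Phi_2^{-1}\Phi_1$ solves a linear system with coefficient $O(e^{-\gamma t/2})$, and $G=G_\infty+O(e^{-\gamma t/2})$ with $G_\infty$ invertible. Thus $\Phi_1=\Phi_2G_\infty+o(1)$. \hfill$\Box$

\section{An eigenvalue estimate}\label{app:eig}

Let $s$ denote latitude and $\phi$ longitude on $S^2$.

\begin{lemma}\label{le:eig}
There are $N_0\geq4$ and $c>0$ such that, if $N\geq N_0$ is even and $0<bN\leq1$, the first positive Neumann eigenvalue $\mu$ of $\Omega=\{s>b\cos N\phi\}$ satisfies $\mu\leq2-cb^2N$.
\end{lemma}

If $f$ is a corresponding eigenfunction and $\beta>0$ satisfies $\beta(\beta+1)=\mu$, then $|x|^\beta f(x/|x|)$ is the homogeneous solution used in Section 4.

\medskip\noindent{\bf Proof.} Put $\gamma=b\cos N\phi$, $\theta_1=\cos s\cos\phi$, and $q(f,g)=\int_\Omega(\nabla f\cdot\nabla g-2fg)$. Then
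\[
q(\theta_1,\theta_1)=\int_\Omega(1-3\theta_1^2)=-\int_0^{2\pi}\!\!\int_0^{\gamma}(1-3\cos^2s\cos^2\phi)\cos s\,ds\,d\phi=0,
\]
because an odd function of $\gamma$ contains no frequencies below $N$. Let
\[
g=(1-N(s-\gamma))_+\,\sin N\phi\,\sin\phi.
\]
Its gradient is $O(N)$ and its support has area $O(1/N)$, so $q(g,g)\leq CN$. Since $-\Delta\theta_1=2\theta_1$ on the sphere, Green's formula gives
\[
q(\theta_1,g)=\int_0^{2\pi}\sin N\phi\,\sin\phi\,\big(\cos\gamma\sin\gamma\cos\phi-\gamma'\sin\phi\big)\,d\phi=\frac\pi2bN+O(b).
\]
For $N_0$ large and $c'$ small, the function $f=\theta_1-c'bg$ therefore satisfies $q(f,f)\leq-c''b^2N$ with $c''>0$. It is bounded, and it has mean zero because it is odd under the symmetry $\phi\mapsto\pi-\phi$ of $\Omega$. The lemma follows from the variational characterization of $\mu$. \hfill$\Box$

\end{document}
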